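\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Fixed-point proportions on the binary tree]
{Fixed-point proportions of level-transitive groups on the binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E08, 20B05, 37P05}

\begin{abstract}
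Let $G$ be a group of automorphisms of an infinite regular rooted tree,
acting transitively on every level. Its fixed-point proportion is the
probability that a random element of its closure fixes an end.
Radi has asked which values this proportion can take.
We prove that on the binary tree, the values are exactly the real numbers
in $[0,1/3]$; the upper bound is due to Cameron, Kov\'acs, Newman, and Praeger.
Each value is attained by a self-similar group, and also by a group with
at most $2000$ generators. On the $d$-ary tree, for a prime power $d\geq 3$,
we prove that the values do not form an interval.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$, let $T_d$ be the infinite rooted $d$-ary tree, and let $G$ be a
subgroup of $\Aut(T_d)$. For $n\geq 0$, write $G_n$ for the permutation group
that $G$ induces on the $d^n$ nodes of level $n$. We call $G$
\emph{level-transitive} if every $G_n$ is transitive.

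\begin{defin}
The \emph{fixed-point proportion} of $G$ is
\[ \FPP(G):=\lim_{n\to\infty}
\frac{\big|\{\sigma\in G_n \,|\, \sigma \text{ fixes a node of level } n\}\big|}{|G_n|}. \]
\end{defin}

The limit exists because the sequence is nonincreasing.
This invariant goes back to Odoni \cite{Odoni}. When $G$ is the Galois group of
the tree of iterated preimages of $0$ under a polynomial $f$ over a number field,
it bounds the density of the primes that divide an orbit of $f$.

Much of the literature gives conditions under which $\FPP(G)=0$; see, for example,
\cite{AV,FR1,FR2,Jones}. Positive values also occur. The iterated monodromy groups
of Chebyshev polynomials give $1/4$ and $1/2$ \cite{Jones}, and those of Latt\`es maps
are treated in \cite{Li}. Boston \cite{Boston} found a level-transitive group on $T_2$
of Hausdorff dimension $1/2$ with $\FPP(G)\geq 1/4$. Radi \cite{Radi} computed
positive fixed-point proportions for a family of branch groups in higher degree.
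The relationship with Hausdorff dimension is studied further in \cite{Indep}.

Ab\'ert and Vir\'ag \cite{AV} proved that every number in $[0,1]$ is the Hausdorff
dimension of a topologically finitely generated subgroup of $\Aut(T_2)$.
In \cite[Section~7]{Radi}, Radi raised the question of the possible values of the
fixed-point proportion, including for topologically finitely generated groups.
He noted that level-transitivity restricts the values, giving $\FPP(G)\leq 3/8$
on $T_2$, and he asked for the maximum. On $T_2$, that maximum can in fact be read off
from a 1985 theorem of Cameron, Kov\'acs, Newman, and Praeger \cite{CKNP} on finite
$p$-groups. It is $1/3$, attained by the affine group of the $2$-adic integers.

We determine the whole set of values on the binary tree, and we show that the answer
has a different shape in higher prime power degrees.

\begin{thm}
\label{thm:main1}
A real number $\gamma$ is the fixed-point proportion of a level-transitive
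subgroup of $\Aut(T_2)$ if and only if $0\leq\gamma\leq 1/3$.
Moreover, every such $\gamma$ is attained
\begin{enumerate}
\item by a closed, self-similar, level-transitive group, and
\item by a level-transitive group with at most $2000$ generators.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:main2}
Let $d\geq 3$ be a prime power, and let $\eps:=(d!)^{-(d+1)}$.
Both $0$ and $(d-2)/(d-1)$ are fixed-point proportions of level-transitive subgroups
of $\Aut(T_d)$, but no such subgroup $G$ satisfies
\[ \frac{d-2}{d-1}-\eps < \FPP(G) < \frac{d-2}{d-1}. \]
\end{thm}

We have not tried to optimize the constants $2000$ and $\eps$, and we do not determine
the full set of values for $d\geq 3$.

Theorem~\ref{thm:main1} has two quick consequences. The first answers the question in
every degree when transitivity is not required. The second is the nilpotent
counterpart of the theorem of Boston et al.\ \cite{BDF} that the proportions of
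derangements (that is, of elements without fixed points) in finite transitive groups
are dense in $[0,1]$.

\begin{cor}
\label{cor:main}
\leavevmode
\begin{enumerate}
\item For every $d\geq 2$, every $\gamma\in[0,1]$ is the fixed-point proportion of a
finitely generated subgroup of $\Aut(T_d)$.
\item The accumulation points of the set of proportions of derangements in finite
transitive nilpotent groups are exactly the points of $[2/3,1]$.
\end{enumerate}
\end{cor}

Here is how the paper is organized.
Section~\ref{sec:prelim} introduces $2$-adic coordinates and recalls the upper bound.
In Section~\ref{sec:groups}, we enlarge the affine group to groups $G(\mm,L)$,
depending on a sequence $\mm$ of integers and a parameter $L$. They are self-similar
for $L=\infty$ and topologically finitely generated for $L<\infty$.
In Section~\ref{sec:count}, we expand their fixed-point proportions as series.
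A branching process gives the terms exactly when $L=\infty$ (Theorem~\ref{thm:formula}),
and up to a uniformly small error when $L$ is large (Proposition~\ref{prop:compare}).
In Section~\ref{sec:attain}, we choose $\mm$ one entry at a time so that the series has
a prescribed sum, proving Theorem~\ref{thm:main1} and Corollary~\ref{cor:main}.
Section~\ref{sec:gap} contains the proof of Theorem~\ref{thm:main2}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and $2$-adic coordinates}
The following symbols will be used without further comment.
\begin{tabbing}
\hspace{8mm} \= \hspace{15mm} \= \kill
\> $\ZZ_2$: \> the ring of $2$-adic integers \\
\> $v$: \> the $2$-adic valuation \\
\> $C$: \> the continuous functions $\ZZ_2\to\ZZ_2$, with the uniform topology \\
\> $C_n$: \> the functions in $C$ that depend only on $x$ modulo $2^n$ \\
\> $\EE$: \> expected value
\end{tabbing}
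Random elements of compact groups are always chosen according to Haar measure.
A continuous surjective homomorphism takes a random element to a random element.

A subgroup $G\subseteq\Aut(T_d)$ and its closure induce the same groups $G_n$.
By K\"onig's lemma, an automorphism fixes a node on every level if and only if it fixes
an end. Hence $\FPP(G)$ is the probability that a random element of the closure of $G$
fixes an end.

We identify level $n$ of $T_2$ with $\ZZ/2^n\ZZ$, and the space of ends with $\ZZ_2$.
Then $\Aut(T_2)$ is the group of isometries of $\ZZ_2$, with the topology induced from
$C$. Every distance-preserving map $\ZZ_2\to\ZZ_2$ is onto, since it is bijective modulo
each $2^n$. For $\sigma\in\Aut(T_2)$ and $i\in\{0,1\}$, the \emph{section} $\sigma_i$ is
defined by
\[ \sigma(i+2y)=i'+2\sigma_i(y), \quad\text{with } i'\in\{0,1\}. \]
A group is \emph{self-similar} if it contains both sections of each of its elements.

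\subsection{The upper bound}

\begin{thm}[{\cite[Theorem~1]{CKNP}}]
\label{thm:CKNP}
Let $p$ be a prime. A nontrivial finite transitive permutation group $P$ of $p$-power
order has at least $(p|P|-1)/(p+1)$ derangements.
\end{thm}

Equivalently, the proportion of elements of $P$ with a fixed point is at most
\begin{equation}
\label{eq:CKNP}
\frac{1}{p+1}\bigg(1+\frac{1}{|P|}\bigg).
\end{equation}
If $G\subseteq\Aut(T_2)$ is level-transitive, then $G_n$ is a transitive $2$-group of
order at least $2^n$. Therefore $\FPP(G)\leq 1/3$.

\section{Perturbed affine groups}
\label{sec:groups}

Let $\mm=(m_1,m_2,\ldots)$ be a sequence of nonnegative integers. Put $r_0:=0$ and
$r_k:=m_1+\cdots+m_k$, and let $J$ be the set of integers $j\geq 0$ that are less than
some $r_k$. For $j\in J$, define
\[ a_j:=k \quad\text{if } r_{k-1}\leq j<r_k, \qquad\text{and}\qquad e_j:=a_j+j. \]
Thus $a_0\leq a_1\leq\cdots$ lists each $k\geq 1$ exactly $m_k$ times, and the $e_j$ are
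strictly increasing. Let $\beta_j\in C$ be $2^{e_j}$ times the characteristic function of
$2^{j+1}\ZZ_2$.

\begin{defin}
\label{def:groups}
Let $L$ be a positive integer or $\infty$. Partition $J$ into \emph{blocks}, namely its
nonempty intersections with the residue classes modulo $L$ if $L<\infty$, or its
one-element subsets if $L=\infty$. For each block $I$, let
$\beta_I:=\sum_{j\in I}\beta_j$. Define $B(\mm,L)$ to be the closed $\ZZ_2$-submodule of
$C$ spanned by the constant $1$ and the translates $\beta_I(x-y)$, for all blocks $I$ and
all $y\in\ZZ_2$. Finally, define
\[ G(\mm,L):=\big\{ x\mapsto ux+b(x) \,\big|\, u\in\ZZ_2^{\times},\; b\in B(\mm,L)\big\}. \]
\end{defin}

The translates of $\beta_j$ span $2^{e_j}C_{j+1}$. Hence $B(\mm,\infty)$ consists of the sums
\begin{equation}
\label{eq:bsum}
b=c+\sum_{j\in J}2^{e_j}b_j, \quad\text{with } c\in\ZZ_2 \text{ and } b_j\in C_{j+1}.
\end{equation}
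It is compact, being a continuous image of $\ZZ_2\times\prod_j C_{j+1}$. So is its closed
submodule $B(\mm,L)$.

\begin{prop}
\label{prop:group}
The set $G(\mm,L)$ is a closed level-transitive subgroup of $\Aut(T_2)$. If
$u\in\ZZ_2^{\times}$ and $b\in B(\mm,L)$ are independent random elements, then $ux+b(x)$
is a random element of $G(\mm,L)$.
\end{prop}

\begin{proof}
Write $B:=B(\mm,L)$, and let $x\neq y$. In the difference $b(x)-b(y)$, the terms
of~\eqref{eq:bsum} with $j<v(x-y)$ cancel, and the others have valuation at least
$e_j>v(x-y)$. Thus $ux+b(x)$ is an isometry.

Since $\beta_I(x)$ depends only on $v(x)$, we have
\begin{equation}
\label{eq:radial}
\beta_I\big(\tau(x)-\tau(y)\big)=\beta_I(x-y) \quad\text{for every } \tau\in\Aut(T_2).
\end{equation}
It follows that $b\mapsto b\circ\tau$ is a continuous automorphism of $B$.
Now let $\sigma(x)=ux+b(x)$ and $\tau(x)=u'x+b'(x)$ belong to $G(\mm,L)$. Then
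\[ \sigma\tau(x)=uu'x+(ub'+b\circ\tau)(x). \]
So $G(\mm,L)$ is a compact subsemigroup of a profinite group, and hence a closed subgroup.
It is level-transitive because it contains $x+1$.

For fixed $\tau$, the map $(u,b)\mapsto(uu',ub'+b\circ\tau)$ preserves the product measure
on $\ZZ_2^{\times}\times B$. The law of $\sigma$ is therefore right-invariant, so it is
Haar measure.
\end{proof}

\begin{remark}
If $\sigma(x)=ux+b(x)$ and $v(x-y)=j\in J$, then
\[ \frac{\sigma(x)-\sigma(y)}{x-y}\equiv u \pmod{2^{a_j}}. \]
That is, $\sigma$ has the same slope modulo $2^{a_j}$ above every node of level $j$.
The device of requiring a local invariant to agree above all nodes is not new.
Benedetto and Dietrich \cite{BD} use a common sign to describe groups introduced by Pink,
and Radi's groups in \cite{Radi} are defined by a common coset. Here the precision of the
agreement varies with the level.
\end{remark}

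\begin{prop}
\label{prop:generate}
\leavevmode
\begin{enumerate}
\item The group $G(\mm,\infty)$ is self-similar.
\item If $L<\infty$, then $G(\mm,L)$ is topologically generated by at most $L+3$ elements.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Statement (1)}: Let $\sigma(x)=ux+b(x)$, with $b$ as in~\eqref{eq:bsum}. Then
\[ \sigma_i(y)=uy+\sigma_i(0)+\sum_{j\in J,\, j\geq 1}2^{e_j-1}\big(b_j(i+2y)-b_j(i)\big). \]
The $j$-th summand lies in $2^{e_{j-1}}C_j$, because $e_j-1\geq e_{j-1}$.
Hence $\sigma_i\in G(\mm,\infty)$.

\medskip

\textbf{Statement (2)}: Let $\Gamma$ be the closed subgroup generated by $x+1$, $-x$, $5x$,
and the maps $x+\beta_I(x)$, one for each block. Then $\Gamma$ contains every map $ux+c$,
and by conjugation it contains every map $x+\beta_I(x-z)$.

Given $\tau\in\Gamma$ and $y\in\ZZ_2$, follow $\tau$ by $x+\beta_I(x-\tau(y))$.
By equation~\eqref{eq:radial}, the result is $\tau(x)+\beta_I(x-y)$. Thus $\Gamma$, viewed
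as a subset of $C$, is stable under adding any translate of any $\beta_I$. It is also stable
under adding $1$. Finite sums of these functions are dense in $B(\mm,L)$, and $\Gamma$ is
closed. Starting from $\tau(x)=ux$, we obtain $\Gamma=G(\mm,L)$.
\end{proof}

\section{Counting fixed points}
\label{sec:count}

The fixed points of $ux+b(x)$ are the zeros of
\[ F(x):=wx+b(x), \quad\text{where } w:=u-1. \]
For random $u$ and each $k\geq 1$, we have $v(w)=k$ with probability $2^{-k}$.

\begin{defin}
For independent random $u\in\ZZ_2^\times$ and $b\in B(\mm,L)$, define
\[ \phi_k(\mm,L):=2^k\cdot\Prob\big(F \text{ has a zero in } \ZZ_2 \,\big|\, v(w)=k\big). \]
We abbreviate $\phi_k(\mm,\infty)$ to $\phi_k(\mm)$.
\end{defin}

By Proposition~\ref{prop:group}, we have
\begin{equation}
\label{eq:series}
\FPP\big(G(\mm,L)\big)=\sum_{k\geq 1}4^{-k}\phi_k(\mm,L).
\end{equation}
For the rest of this section, we fix $k\geq 1$, write $r:=r_k$, and condition on $v(w)=k$.

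\begin{lemma}
\label{lem:reduce}
The function $F$ induces a map $\overline{F}:\ZZ/2^r\ZZ\to\ZZ/2^{k+r}\ZZ$, and $F$ has a zero
if and only if $\overline{F}$ does. Let $N$ be the number of $x\in\ZZ/2^r\ZZ$ for which
$\overline{F}(x)=\overline{F}(0)$. Then
\[ \phi_k(\mm,L)=\EE[1/N]. \]
This number lies in $(0,1]$, and it depends only on $L$ and $m_1,\ldots,m_k$.
\end{lemma}

\begin{proof}
Let $x\neq y$ be congruent modulo $2^r$. Only the terms of~\eqref{eq:bsum} with
$j\geq v(x-y)\geq r$ contribute to $b(x)-b(y)$. They have $a_j\geq k+1$, and so
$e_j>k+v(x-y)$. Therefore
\[ v\big(F(x)-F(y)\big)=k+v(x-y). \]
Hence $F$ maps $x+2^r\ZZ_2$ onto $F(x)+2^{k+r}\ZZ_2$, which proves the first assertion.

Adding an independent random constant to $b$ does not change its law. Thus $\overline{F}$ has
a zero with probability $2^{-k-r}$ times the expected size of its image. That size is
$\sum_y 1/N_y$, where $N_y$ is the size of the fiber of $\overline{F}$ through $y$.
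Replacing $b(x)$ by $b(x+y)$ does not change its law either, so each of the $2^r$ variables
$N_y$ has the same law as $N$. The formula follows.

Finally, $\beta_j\equiv 0 \pmod{2^{k+r}}$ for $j\geq r$. So the reduction of $B(\mm,L)$
modulo $2^{k+r}$ depends only on $L$ and $m_1,\ldots,m_k$.
\end{proof}

Define increasing functions $g,h:[0,1]\to[0,1]$ by
\[ g(s):=s-\frac{s^2}{4} \quad\text{and}\quad h(s):=\frac{s}{2}, \]
and write $g^m$ for the $m$-th iterate of $g$.

\begin{thm}
\label{thm:formula}
We have $\phi_k(\mm)=2^k\Psi_k(1)$, where
\[ \Psi_k:=h\circ g^{m_1}\circ h\circ g^{m_2}\circ\cdots\circ h\circ g^{m_k}. \]
\end{thm}

\begin{proof}
Write $x=\sum_j x_j2^j$ with $x_j\in\{0,1\}$. The function $\sum_{j<r}w2^jx_j$ is congruent
to $wx$ modulo $2^{k+r}$. It belongs to $B(\mm,\infty)$, because $k+j\geq e_j$ for $j<r$.
Hence $F$ and $b$ have the same law modulo $2^{k+r}$. By Lemma~\ref{lem:reduce}, it suffices
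to show that $b$ has a zero modulo $2^{k+r}$ with probability $\Psi_k(1)$.

Let $\nu(n)$ be the number of $j\in J$ with $e_j\leq n$. By~\eqref{eq:bsum}, a function lies
in $B(\mm,\infty)$ if and only if, for every $n\geq 0$, the coefficient of $2^n$ in its binary
expansion depends only on $x$ modulo $2^{\nu(n)}$. For random $b$, these coefficients are
therefore independent, uniformly chosen functions $\ZZ/2^{\nu(n)}\ZZ\to\{0,1\}$.

Let $Z_n$ be the number of residue classes modulo $2^{\nu(n-1)}$ on which $b$ vanishes modulo
$2^n$, so that $Z_0=1$. If $n$ is not one of the $e_j$, then each class counted by $Z_n$ is
counted by $Z_{n+1}$ with probability $1/2$, independently of the others. If $n$ is one of the
$e_j$, then each class first splits in two, and each half is retained independently with
probability $1/2$. Consequently
\[ \EE\big[(1-s)^{Z_{n+1}}\big]=\EE\big[(1-f_n(s))^{Z_n}\big], \]
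where $f_n=h$ in the first case, and $f_n=g$ in the second. By induction,
\[ \Prob(Z_{k+r}>0)=f_0\circ f_1\circ\cdots\circ f_{k+r-1}(1). \]
The integers in $[0,k+r)$ other than the $e_j$ are the numbers $i+r_i$ for $0\leq i<k$.
So this composition is $\Psi_k$.
\end{proof}

\begin{example}
\label{ex:affine}
For $\mm=(0,0,\ldots)$ and any $L$, we get the affine group of $\ZZ_2$. Every $\phi_k$ is $1$,
and the series~\eqref{eq:series} sums to $1/3$. For $\mm=(1,0,0,\ldots)$, we get
$\phi_k(\mm)=1-2^{-k-1}$, and the series sums to $11/42$.
\end{example}

Passing from $L=\infty$ to finite $L$ ties together levels of the tree that are at least $L$
apart. The next result shows that this has little effect on $\phi_k$. It is essential that
the bound does not depend on $k$.

\begin{prop}
\label{prop:compare}
Let $M,\ell\geq 1$ be integers, let $L:=M\ell$, and suppose that $m_i\leq M$ for all $i$. Then
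\[ \big|\phi_k(\mm,L)-\phi_k(\mm)\big|\leq M2^{-\ell}. \]
\end{prop}

\begin{proof}
Let $t:=\max\{r-L,0\}$. Let $N'$ be the number of classes $x$ counted by $N$ that are divisible
by $2^t$.

Restrict functions to $2^t\ZZ_2$, and reduce their values modulo $2^{k+r}$. The translates of
$\beta_j$ become constant for $j<t$, and zero for $j\geq r$. The remaining indices
$t\leq j<r$ lie in distinct blocks. Hence $B(\mm,L)$ and $B(\mm,\infty)$ have the same image,
and so $\EE[1/N']$ is the same for both modules. For either module, we have
\[ 0\leq \EE[1/N']-\EE[1/N]\leq\Prob(N\neq N')\leq\EE[N-N']. \]
By Lemma~\ref{lem:reduce}, it remains to show that $\EE[N-N']\leq M2^{-\ell}$ in both cases.

Suppose that $v(x)=j<t$, and let $I$ be the block containing $j$. Then
\[ \beta_I(0)-\beta_I(x)=\sum_{i\in I,\, i\geq j}2^{e_i} \]
has valuation $e_j$. Thus the image of the homomorphism $b\mapsto b(x)-b(0)$ contains
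$2^{e_j}\ZZ_2$, and therefore $\overline{F}(x)=\overline{F}(0)$ with probability at most
$2^{e_j-k-r}$. There are $2^{r-j-1}$ classes $x$ modulo $2^r$ of valuation $j$, so
\[ \EE[N-N']\leq\sum_{0\leq j<t}2^{a_j-k-1}. \]
At most $M\ell$ indices $i<r$ have $a_i>k-\ell$, and they are the last ones. Hence every $j<t$
has $a_j\leq k-\ell$. Since each value of $a_j$ occurs at most $M$ times, the sum is at most
$M\sum_{a\leq k-\ell}2^{a-k-1}\leq M2^{-\ell}$.
\end{proof}

\section{Attaining every value}
\label{sec:attain}

Increasing $m_k$ drives the $k$-th term of the series~\eqref{eq:series} to zero and leaves the
earlier terms alone. To reach every real number, we need the loss in that term at each step to
be smaller than the sum of the later terms. The following lemma provides both facts.

\begin{lemma}
\label{lem:overlap}
Let $k\geq 1$, and write $\phi:=\phi_k(\mm)$.
\begin{enumerate}
\item We have $\phi\leq 4/(4+m_k)$.
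\item Let $\mm':=(m_1,\ldots,m_{k-1},m_k+1,0,0,\ldots)$. Then
\[ \sum_{i\geq 0}4^{-i}\phi_{k+i}(\mm')\geq\phi+\min\Big\{\frac{5\phi}{8},\frac{1}{40}\Big\}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For a composition $\Psi$ of copies of $g$ and $h$ in which $h$ appears $n$ times, define
\[ R_{\Psi}(s):=\frac{2^{-n}}{\Psi(s)}-\frac{1}{s} \quad\text{for } 0<s\leq 1. \]
Since $1/g(s)=1/s+1/(4-s)$, we have
\[ R_{\Psi\circ g}(s)=\frac{1}{4-s}+R_{\Psi}\big(g(s)\big)
\quad\text{and}\quad
R_{\Psi\circ h}(s)=\frac12R_{\Psi}(s/2). \]
By induction from the empty composition, every $R_{\Psi}$ is nonnegative and nondecreasing.
Writing $R:=R_{\Psi_k}$, the first identity also gives $R\geq m_k/4$.
Theorem~\ref{thm:formula} says that $1/\phi=1+R(1)$, and statement~(1) follows.

The same theorem gives $\phi_{k+i}(\mm')=2^{k+i}\Psi_k(g(2^{-i}))$. Thus
\[ \frac{2^i}{\phi_{k+i}(\mm')}=2^i+\frac{1}{4-2^{-i}}+R\big(g(2^{-i})\big)\leq\frac{1}{\phi}+c_i,
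\quad\text{where } c_i:=2^i-1+\frac{1}{4-2^{-i}}. \]
Here $c_0=1/3$, $c_1=9/7$, and $c_2=49/15$. Keeping only three terms, we find that the sum in
statement~(2) exceeds $\phi$ by at least
\[ E(\phi):=\sum_{i=0}^{2}\frac{2^{-i}\phi}{1+c_i\phi}-\phi. \]
The function $E$ is concave on $[0,1]$, with $E(0)=0$ and
\[ E\Big(\frac{1}{25}\Big)=\frac{3}{76}+\frac{7}{368}+\frac{15}{1696}-\frac{1}{25}>\frac{1}{40},
\qquad E(1)=\frac{7}{256}>\frac{1}{40}. \]
Hence $E(\phi)\geq 5\phi/8$ on $[0,1/25]$, and $E(\phi)\geq 1/40$ on $[1/25,1]$.
\end{proof}

We can now prove a more precise form of the existence statements in Theorem~\ref{thm:main1}.

\begin{thm}
\label{thm:main1big}
Let $0<\gamma\leq 1/3$. Put $\eta:=\min\{\gamma,1/60\}$ and $M:=\lceil 2/\eta\rceil$, and choose
an integer $\ell$ with $M2^{-\ell}\leq\eta/5$. Let $L$ be either $M\ell$ or $\infty$. Then there is
a sequence $\mm$, with all $m_k\leq M$, such that $\FPP(G(\mm,L))=\gamma$.
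\end{thm}

\begin{proof}
For any sequence $\nn$ with entries at most $M$, write $\psi_k(\nn):=\phi_k(\nn,L)$.
By Proposition~\ref{prop:compare}, or trivially if $L=\infty$, we have
\begin{equation}
\label{eq:error}
|\psi_k(\nn)-\phi_k(\nn)|\leq\eta/5 \quad\text{for all } k.
\end{equation}
We will choose $m_1,m_2,\ldots\leq M$ so that for each $k\geq 0$, the truncated sequence
$\mm^{(k)}:=(m_1,\ldots,m_k,0,0,\ldots)$ satisfies
\begin{equation}
\label{eq:trap}
\sum_{i=1}^{k}4^{-i}\psi_i(\mm^{(k)})+4^{-k}\eta\;\leq\;\gamma\;\leq\;
\sum_{i\geq 1}4^{-i}\psi_i(\mm^{(k)}).
\end{equation}
For $k=0$, this says that $\eta\leq\gamma\leq 1/3$, by Example~\ref{ex:affine}.

Let $k\geq 1$, and suppose that \eqref{eq:trap} holds for $k-1$. Define
\[ y:=4^k\bigg(\gamma-\sum_{i=1}^{k-1}4^{-i}\psi_i(\mm^{(k-1)})\bigg)\geq 4\eta, \]
and for $0\leq t\leq M$, let $\nn_t:=(m_1,\ldots,m_{k-1},t,0,0,\ldots)$.
By Lemma~\ref{lem:reduce}, the terms with $i<k$ do not depend on $t$. So we need a value of $t$
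for which
\begin{equation}
\label{eq:goal}
\psi_k(\nn_t)+\eta\;\leq\; y\;\leq\;\sum_{i\geq 0}4^{-i}\psi_{k+i}(\nn_t).
\end{equation}
The left inequality holds for $t=M$, since Lemma~\ref{lem:overlap}(1) and~\eqref{eq:error} give
\[ \psi_k(\nn_M)\leq 2\eta+\eta/5<3\eta. \]
Let $t$ be the smallest value for which it holds. If $t=0$, then the right inequality is part of
the inductive hypothesis. If $t>0$, then $\psi_k(\nn_{t-1})>y-\eta$, and hence
\[ \phi:=\phi_k(\nn_{t-1})>y-\frac{6\eta}{5}\geq\frac{14\eta}{5}. \]
Because $\eta\leq 1/60$, it follows that $\min\{5\phi/8,1/40\}\geq 3\eta/2$.
Lemma~\ref{lem:overlap}(2) and~\eqref{eq:error} now yield
\[ \sum_{i\geq 0}4^{-i}\psi_{k+i}(\nn_t)\geq\phi+\frac{3\eta}{2}-\frac43\cdot\frac{\eta}{5}
>y+\frac{\eta}{30}. \]
Thus \eqref{eq:goal} holds, and setting $m_k:=t$ completes the induction.

Let $\mm$ be the resulting sequence, and let $S_k$ be the $k$-th partial sum of the
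series~\eqref{eq:series}. By Lemma~\ref{lem:reduce} and~\eqref{eq:trap}, we have
$S_k\leq\gamma\leq S_k+\sum_{i>k}4^{-i}$. Therefore $S_k\to\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We saw in Section~\ref{sec:prelim} that $\gamma\leq 1/3$ is necessary. The value $0$ is attained
by the group of translations of $\ZZ_2$, which is self-similar, and by its dense cyclic subgroup.
For $\gamma>0$, statement~(1) follows from Theorem~\ref{thm:main1big} with $L=\infty$ and
Proposition~\ref{prop:generate}(1).

For statement~(2), suppose first that $\gamma\geq 1/60$. In Theorem~\ref{thm:main1big}, we have
$M=120$, and we may take $\ell=16$ and $L=1920$. By Proposition~\ref{prop:generate}(2), the group
$G(\mm,L)$ has a dense subgroup with at most $1923$ generators. That subgroup is level-transitive
and has fixed-point proportion $\gamma$.

If $0<\gamma<1/60$, write $\gamma=2^{-n}\gamma'$ with $1/6\leq\gamma'\leq 1/3$, and let $G'$ be the
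group just constructed for $\gamma'$. View an end of $T_2$ as a string of $n$ binary digits followed
by an infinite string. Let $\ZZ/2^n\ZZ$ act on the first string by translation, and let $G'$ act on
the second. The product group is level-transitive, has at most $1924$ generators, and has
fixed-point proportion $2^{-n}\gamma'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
\textbf{Statement (1)}: The trivial group gives $\gamma=1$. For $\gamma<1$, choose $n$ so that
$\gamma':=1-(1-\gamma)^{1/2^n}\leq 1/3$. Take $2^n$ copies of a finitely generated group with
fixed-point proportion $\gamma'$, acting independently on the subtrees above level $n$ of $T_2$.
Their product $G$ has $\FPP(G)=1-(1-\gamma')^{2^n}=\gamma$.

For $d>2$, label the nodes of $T_d$ by words in $0,\ldots,d-1$, so that $T_2\subseteq T_d$.
Each node outside $T_2$ is uniquely of the form $saz$, with $s$ a binary word, $a\geq 2$ a letter,
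and $z$ any word. Extend each $\sigma\in G$ by $saz\mapsto\sigma(s)az$. Let $\tau$ fix $T_2$ and act
on each suffix $z$ as the $d$-adic odometer. The closure of $\langle G,\tau\rangle$ is the direct
product of the closures of $G$ and $\langle\tau\rangle$. Almost every element of the second factor
is a nonzero translation, which fixes no infinite suffix. Hence $\FPP(\langle G,\tau\rangle)=\gamma$.

\medskip

\textbf{Statement (2)}: By Theorem~\ref{thm:main1}, every point of $[2/3,1]$ is a limit of proportions
of derangements in transitive $2$-groups $G_n$. Hence every such point is an accumulation point.

Conversely, a transitive nilpotent group whose degree is divisible by an odd prime $p$ acts on a block
system as a cyclic group of order $p$. At least $2/3$ of its elements are then derangements. Any other
transitive nilpotent group is a $2$-group. For each $\theta>0$, the bound~\eqref{eq:CKNP} shows that the
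transitive $2$-groups whose proportion of derangements is below $2/3-\theta$ have bounded order. They
therefore contribute only finitely many values.
\end{proof}

\section{A gap in higher degree}
\label{sec:gap}

We will use the second moment argument of Cameron and Cohen \cite{CC}, applied to cosets as in the work
of Guralnick and Wan \cite{GW}. We include the proof because we need the case of equality.

\begin{lemma}
\label{lem:coset}
Let a profinite group $H$ act continuously on a set of $d\geq 2$ points, let $K$ be a transitive closed
normal subgroup, and let $\sigma\in H$. Let $X$ be the number of fixed points of a random element of
$\sigma K$, and let $\rho$ be the number of $K$-orbits on ordered pairs of distinct points that $\sigma$
preserves. Then $\EE[X]=1$, $\EE[X(X-1)]=\rho$, and
\begin{equation}
\label{eq:CC}
d\cdot\Prob(X=0)=\rho+\sum_{i=2}^{d}(i-1)(d-i)\Prob(X=i).
\end{equation}
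In particular, either $\rho=0$ and $X$ is identically $1$, or else $\Prob(X=0)\geq 1/d$. If
$\Prob(X=0)=1/d$, then $\rho=1$, and some element of $\sigma K$ fixes all $d$ points.
\end{lemma}

\begin{proof}
In any finite $H$-set, a point in a $K$-orbit $O$ is fixed by a random element of $\sigma K$ with
probability $1/|O|$ if $\sigma O=O$, and with probability $0$ otherwise. This gives both expected values.
Hence $\EE[(X-1)(d-X)]=-\rho$, which is equation~\eqref{eq:CC}. If $\rho=0$, then $X\leq 1$, and so $X=1$.
If $\Prob(X=0)=1/d$, then $\rho=1$ and $X$ takes values in $\{0,1,d\}$. The value $d$ must occur, since
$\EE[X]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Identify the ends of $T_d$ with $\FF_d[[t]]$. The maps $ux+c$, for $u\in\FF_d^{\times}$ and
$c\in\FF_d[[t]]$, form a level-transitive group with fixed-point proportion $(d-2)/(d-1)$. Its subgroup of
translations gives $0$.

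Now let $G\subseteq\Aut(T_d)$ be any closed level-transitive group, with Haar measure $\mu$. Let $\delta_n$ be
the measure of the set of elements fixing no node of level $n$. We must show that either
$\FPP(G)\geq(d-2)/(d-1)$, or some $\delta_n$ is at least $1/(d-1)+\eps$. The automorphism group of the first two
levels has order $1/\eps$, so both $\delta_2$ and $1/(d-1)$ are integer multiples of $\eps$. We may therefore
assume that
\begin{equation}
\label{eq:delta2}
\delta_1\leq\delta_2\leq\frac{1}{d-1}.
\end{equation}

\medskip
\noindent
\textbf{Claim 1}: The group $G_1$ is sharply $2$-transitive.

\smallskip

Apply Lemma~\ref{lem:coset} with $H=K=G_1$. If $\rho\geq 2$, then $\delta_1\geq 2/d>1/(d-1)$. Thus $\rho=1$, and
$G_1$ is $2$-transitive. If it is not sharply so, then $d\geq 4$ and $|G_1|\geq 2d(d-1)$. The nonidentity elements
then contribute at least $1/2$ to $\EE[X(X-1)]=1$. They fix at most $d-2$ points, and for $2\leq i\leq d-2$ we have
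\[ (i-1)(d-i)\geq \frac{2}{d-2}\, i(i-1). \]
Equation~\eqref{eq:CC} gives $d\delta_1\geq 1+1/(d-2)>d/(d-1)$, contradicting~\eqref{eq:delta2}. This proves Claim~1.

\medskip

Let $S$ be the kernel of $G\to G_1$, and let $U$ be the set of elements fixing exactly one node of level $1$.
By Claim~1, every other element is a derangement of level $1$, and
\[ \delta_1=\frac1d, \qquad \mu(S)=\frac{1}{d(d-1)}, \qquad \mu(U)=\frac{d-2}{d-1}. \]
If every element of $U$ fixes exactly one node on every level, then $\FPP(G)\geq\mu(U)$, and we are done.
Otherwise, let $n\geq 1$ be the largest integer such that this holds on all levels up to $n$. Let $\lambda$ be the
measure of the set of elements of $U$ fixing no node of level $n+1$. Let $\kappa$ be the measure of the set of
elements of $S$ fixing no node of level $2$. Then
\begin{equation}
\label{eq:losses}
\delta_{n+1}\geq\frac1d+\lambda+\kappa.
\end{equation}

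Fix a node $y$ of level $n$, let $H$ be its stabilizer, and let $K:=H\cap S$. The set $U$ is the disjoint union of
$d^n$ conjugates of $H\smallsetminus K$, one for each node of level $n$. Since $\mu(H)=d^{-n}$, it follows that
$[H:K]=d-1$. For $\sigma\in H$, let $X(\sigma)$ be the number of children of $y$ that $\sigma$ fixes.

\medskip
\noindent
\textbf{Claim 2}: We have $\lambda\geq 1/(d(d-1))$. If equality holds, then $d=3$, and $K$ is $2$-transitive on the
children of $y$.

\smallskip

Suppose first that $K$ has $q\geq 2$ orbits on the children. Since $H$ is transitive on them, we have
\[ \int_{H\smallsetminus K}X\,d\mu=\mu(H)-q\mu(K)\leq\mu(H\smallsetminus K)-\mu(K). \]
So $X$ vanishes on a subset of $H\smallsetminus K$ of measure at least $\mu(K)$, and
$\lambda\geq d^n\mu(K)=1/(d-1)$.

Suppose instead that $K$ is transitive. By the choice of $n$, there is a nontrivial coset of $K$ on which $X$ is not
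identically $1$. Lemma~\ref{lem:coset} gives
\[ \lambda\geq \frac{d^n\mu(K)}{d}=\frac{1}{d(d-1)}. \]
If equality holds, then there is only one such coset, it has $\rho=1$, and it contains an element fixing every child
of $y$. It therefore induces the same permutations of the children as $K$ does, so $K$ is $2$-transitive. But then
all $d-2$ nontrivial cosets have $\rho=1$, which forces $d=3$. This proves Claim~2.

\medskip

\textbf{Case 1}. Suppose that $n=1$. By~\eqref{eq:delta2} and~\eqref{eq:losses}, we have $\kappa=0$, and equality
holds in Claim~2. Thus $d=3$, and the image of $K=S$ in $G_2$ is a nonabelian subgroup of a product of three symmetric
groups of degree $3$. Its commutator subgroup is a nontrivial normal $3$-subgroup of $G_2$, and hence contains a
nontrivial central element $z$ of a Sylow $3$-subgroup of $G_2$. That Sylow subgroup is transitive on the nine nodes of
level $2$, so $z$ fixes none of them. This contradicts $\kappa=0$.

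\medskip

\textbf{Case 2}. Suppose that $n\geq 2$. Let $x$ be a node of level $1$, with stabilizer $H_x$, and let $W_x$ be the
set of elements of $S$ that fix a child of $x$. By Lemma~\ref{lem:coset}, the elements of $H_x$ fixing no child of $x$
have measure at least $\mu(H_x)/d$. They all lie in $S$, because $n\geq 2$. Hence
\[ \mu(W_x)\leq\mu(S)-\frac{\mu(H_x)}{d}=\frac{\mu(S)}{d}. \]
The $d$ sets $W_x$ all contain the kernel of $G\to G_2$, so their union has measure less than $\mu(S)$. Thus
$\kappa>0$. Since $\kappa$ is an integer multiple of $\eps$, Claim~2 and~\eqref{eq:losses} give
\[ \delta_{n+1}\geq\frac1d+\frac{1}{d(d-1)}+\eps=\frac{1}{d-1}+\eps. \qedhere \]
\end{proof}

\end{document}
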